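\documentclass[a4paper]{article}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{lmodern,microtype,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\VG}{\operatorname{VG}}
\newcommand{\hub}{\operatorname{hub}}
\newcommand{\Dl}{D_{\mathrm{loc}}}
\newcommand{\Dg}{D_{\mathrm{glob}}}

\title{Routing in Polygonal Domains under the Hop Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compact routing in the visibility graph of a polygonal domain with
$n$ vertices and $h$ holes, when the cost of a path is its number of edges.
Banyassady et al.\ asked in 2017 whether this setting admits an efficient
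routing scheme.

For every simple polygon, we give a scheme with labels, tables and headers of
$O(\log^2 n)$ bits whose paths exceed the optimum by at most an \emph{additive
constant}. Along the way, we prove that visibility graphs of simple polygons
are Gromov hyperbolic, with a universal constant. For domains with holes and
any integer $k\geq 1$, we obtain stretch $O(k)$ with tables of
$O(kh^{1/k}\log^2 n+\log^3 n)$ bits. Neither the error nor the polynomial
dependence on $h$ can be removed: shortest path routing in simple polygons
needs $\Omega(\sqrt n)$ bits, and constant stretch $\sigma$ in domains with
holes needs $h^{\Omega(1/\sigma^2)}$ bits.
\end{abstract}

\section{Introduction}

A routing scheme lets the nodes of a network deliver packets without knowing
the whole network~\cite{PelegUp89}. Every node receives a \emph{label} and a
\emph{routing table}. A node that holds a packet chooses the next node from its
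own table, the label of the target, and a short \emph{header} that travels with
the packet. Tables that list the next node for every target give optimal paths,
but they have linear size. The aim is to get nearly optimal paths from far
less information.

In general graphs, a constant stretch factor requires tables of polynomial
size~\cite{PelegUp89}, and tables of roughly $n^{1/k}$ bits suffice for stretch
$O(k)$~\cite{ThorupZw01}. Polylogarithmic tables are possible for
trees~\cite{FraigniaudGa01,ThorupZw01} and, with stretch $1+\eps$, for planar
graphs~\cite{Thorup04} and unit disk graphs~\cite{KaplanMuRoSe18}.

Banyassady et al.~\cite{Banyassady20} began the study of compact routing in
visibility graphs. For a polygonal domain with $n$ vertices and $h$ holes, they
achieve stretch $1+\eps$ with tables of $O((1/\eps+h)\log n)$ bits and no
headers. Gaur and Inkulu~\cite{GaurIn26} give a scheme for convex obstacles and
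review the work in between. These results measure a path by its Euclidean
length. In a wireless network, however, the cost lies in forwarding the packet,
so the relevant measure is the \emph{hop distance}. Under this measure, the
scheme of~\cite{Banyassady20} has stretch $\Theta(n)$ even in simple polygons,
and the first open problem in that paper is to find an efficient scheme for the
hop distance.

The closest earlier work is by Chiu et al.~\cite{Chiu19}. They treat two classes
of monotone orthogonal polygons under rectangular visibility, and they let each
vertex read the labels of all its neighbors. With $O(\log n)$ bits, they obtain
shortest paths in simple histograms and stretch $2$ in double histograms. For
arbitrary simple polygons, we know of no earlier bound better than those for
general graphs.

Here, we answer the question for all simple polygons and all bounded polygonal
domains. In a simple polygon, $O(\log^2 n)$ bits suffice to deliver every packet
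with only a constant number of extra hops, whereas optimal paths need
$\Omega(\sqrt n)$ bits. With holes, constant stretch is possible with tables of
$h^{\eps}\log^{O(1)}n$ bits for every fixed $\eps>0$, and it is impossible if
labels and tables have $h^{o(1)}\log^{O(1)}n$ bits. Like the scheme for double
histograms, our schemes use headers. They do not need the labels of the
neighbors.

A Euclidean shortest path may use far too many hops. Nevertheless, we show that
these paths control the hop distance in a simple polygon: in a triangle of
Euclidean shortest paths, every vertex on one side sees a vertex on one of the
other sides. An argument that Hensel, Przytycki and Webb~\cite{HenselPrWe15}
used for arc graphs of surfaces, following Hamenst\"adt, then shows that the
visibility graph is Gromov hyperbolic. This alone is not enough. The routing
scheme of Chepoi et al.~\cite{Chepoi12} for hyperbolic graphs has additive error
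$O(\log n)$, and Gavoille and Ly~\cite{GavoilleLy05} showed that polylogarithmic
distance labels for such graphs cannot even achieve a constant factor. Our
second ingredient is that the targets a vertex is responsible for fit into two
intervals of the boundary. For domains with holes, we apply the first result in
the universal cover, and we show that this fails only near a set of $O(h)$
vertices.

\section{Preliminaries}

A \emph{polygonal domain} $P$ is a closed region bounded by one outer polygon
and $h\geq 0$ polygonal holes, with pairwise disjoint boundaries and $n$
vertices in total. It is a \emph{simple polygon} if $h=0$. We assume that no
three vertices are collinear. Two vertices are adjacent in the \emph{visibility
graph} $\VG(P)$ if the segment between them lies in $P$. We write $d(s,t)$ for
the smallest number of edges on a path from $s$ to $t$. From now on,
\emph{distance} and \emph{shortest path} refer to $d$ when we speak of a graph,
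and a Euclidean shortest path is called a \emph{geodesic}. Logarithms have base~$2$.

The vertices have distinct \emph{identifiers}. A \emph{routing scheme} assigns
a label and a routing table to each vertex. Its \emph{routing function}, which
is deterministic and the same for all domains, takes the table of the current
vertex, the label of the target, and the header. It returns the identifier of a
neighbor and a new header. The header is initially empty. The scheme has
\emph{stretch} $\sigma$ if every packet from $s$ to $t$ arrives within
$\sigma\, d(s,t)$ hops. Our upper bounds hold for arbitrary prescribed
identifiers of $O(\log n)$ bits. Our lower bounds hold even if the scheme
chooses the identifiers and the headers are unbounded.

We use \emph{tree routing}~\cite{FraigniaudGa01,ThorupZw01}: in a tree with $n$
vertices, tables of $O(\log n)$ bits and labels of $O(\log^2 n)$ bits suffice to
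route along the unique path between any two vertices. These are our results; we
have not optimized the constants.

\begin{theorem}\label{thm:simple}
For every simple polygon $P$ with $n$ vertices, we can construct in polynomial
time a routing scheme for $\VG(P)$ with labels, tables and headers of
$O(\log^2 n)$ bits that delivers a packet from $s$ to $t$ within $d(s,t)+136$
hops.
\end{theorem}

\begin{theorem}\label{thm:holes}
Let $P$ be a polygonal domain with $n$ vertices and $h\geq1$ holes, and let
$1\leq k\leq\log n$ be an integer. In expected polynomial time, we can construct
routing schemes for $\VG(P)$ with headers of $O(\log^2 n)$ bits and
\begin{enumerate}
\item[(a)] labels of $O(k\log^2 n)$ bits, tables of
$O(kh^{1/k}\log^2 n+\log^3 n)$ bits, and at most $(4k-1)(d(s,t)+217)$ hops; or
\item[(b)] labels of $O(h\log^2 n)$ bits, tables of $O(h\log n+\log^3 n)$ bits,
and at most $d(s,t)+217$ hops.
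\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $M$ be the maximum length of an identifier, a label or a table.
\begin{enumerate}
\item[(a)] Every scheme with stretch $1$ for simple polygons with at most $n$
vertices has $M=\Omega(\sqrt n)$.
\item[(b)] There is an absolute constant $c>0$ such that, for every
$\sigma\geq1$ and all sufficiently large $h$, every scheme with stretch $\sigma$
for domains with at most $h$ holes and $3h+3$ vertices has
$M\geq h^{c/\sigma^2}$.
\end{enumerate}
\end{theorem}

\section{Geodesics and Hops}\label{sec:geodesics}

To handle holes later, we need polygons that may overlap themselves. A
\emph{sheet} is a surface obtained by gluing finitely many Euclidean triangles
along edges so that the dual graph is a tree. It is a topological disk with all
vertices on its boundary. Every triangulated simple polygon is a sheet.

We use the following standard facts; see~\cite{HershbergerSn94}, or
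\cite[II.1.4 and II.11.1]{BridsonHa99}. Any two points of a sheet are joined by
a unique geodesic, and it bends only at vertices. A path that bends only at
vertices is a geodesic if and only if its angle at every vertex it passes,
measured inside the sheet, is at least $\pi$. If one sheet is part of another,
then a geodesic between two points of the smaller sheet stays in it, since it
cannot leave and return through the same edge.

For vertices $a$ and $b$, let $\gamma(a,b)$ be the sequence of vertices on the
geodesic from $a$ to $b$. We also treat it as a set. Two vertices are adjacent
in the visibility graph of a sheet if their geodesic contains no other vertex.
For simple polygons, this agrees with our earlier definition. Thus,
$\gamma(a,b)$ is a path in the visibility graph, and its subpaths are again of
this form.

The \emph{arc} $[a,b]$ is the sequence of vertices from $a$ to $b$ in
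counterclockwise order along the boundary. A \emph{subarc} is a contiguous
subsequence. For vertices $u\neq v$, let $\theta_v(u)$ be the angle at $v$,
inside the sheet, between the boundary edge to the successor of $v$ and the first
edge of $\gamma(v,u)$. For $a,b\neq v$, the facts above give
\begin{equation}\label{eq:angle}
v\in\gamma(a,b)\quad\Longleftrightarrow\quad
|\theta_v(a)-\theta_v(b)|\geq\pi .
\end{equation}
By uniqueness, two geodesics that leave $v$ in different directions never meet
again. Hence, their endpoints appear on the boundary in the order of their
directions. In other words, $\theta_v(u)$ is nondecreasing as $u$ moves from the
successor of $v$ to the predecessor of $v$.

\begin{observation}\label{obs:arc}
If $[a',b']$ is a subarc of $[a,b]$, then
$\gamma(a,b)\cap[a',b']\subseteq\gamma(a',b')$.
\end{observation}

\begin{proof}
Let $v\in\gamma(a,b)\cap[a',b']$ with $v\neq a',b'$. Starting at $v$, we meet
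$b',b,a,a'$ in this order. Thus,
$\theta_v(a')-\theta_v(b')\geq\theta_v(a)-\theta_v(b)\geq\pi$, and
(\ref{eq:angle}) applies.
\end{proof}

\begin{lemma}\label{lem:thin}
For any vertices $a,b,c$, every vertex of $\gamma(a,c)$ has distance at most $1$
from $\gamma(a,b)\cup\gamma(b,c)$.
\end{lemma}

\begin{proof}
Let $Y$ be the walk that follows $\gamma(c,b)$ and then $\gamma(b,a)$, and let
$v\in\gamma(a,c)\setminus Y$. By symmetry, assume $v\in[a,c]$. If $b\in[a,c]$,
then Observation~\ref{obs:arc} gives $v\in Y$. Thus, starting at $v$, we meet
$c,b,a$ in this order, and $\theta_v(a)-\theta_v(c)\geq\pi$.

By (\ref{eq:angle}), $\theta_v$ changes by less than $\pi$ along each edge of
$Y$. Hence, some $x\in Y$ has $\theta_v(c)<\theta_v(x)<\theta_v(a)$. By
monotonicity, $x\in[c,a]$. Assume $x\in[c,b]$; the case $x\in[b,a]$ is its mirror
image. Then $x\in\gamma(c,b)$. Indeed, if $x\in\gamma(a,b)$, this follows from
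Observation~\ref{obs:arc}, because $[c,b]$ is a subarc of $[a,b]$.

Let $w$ be the vertex after $v$ on $\gamma(v,x)$. Since
$\theta_v(w)=\theta_v(x)$, we have $w\in[c,a]$. So $w$ lies in $[c,x]$, $[x,b]$ or
$[b,a]$. The first of these is a subarc of $[v,x]$, and the other two are subarcs
of $[x,v]$. By Observation~\ref{obs:arc}, $w$ lies in
$\gamma(c,x)\cup\gamma(x,b)\cup\gamma(b,a)=Y$.
\end{proof}

Given Lemma~\ref{lem:thin}, the next lemma follows exactly as the corresponding
statement for arc graphs in~\cite{HenselPrWe15}. We repeat the short argument.

\begin{lemma}\label{lem:close}
Let $R$ be a shortest path from $s$ to $t$. Every $v\in\gamma(s,t)$ has distance
at most $6$ from $R$. In particular, $d(s,v)+d(v,t)\leq d(s,t)+12$.
\end{lemma}

\begin{proof}
If a walk from $a$ to $b$ has at most $2^i$ edges, then every vertex of
$\gamma(a,b)$ has distance at most $i$ from it. This follows by induction: split
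the walk in the middle and apply Lemma~\ref{lem:thin}.

Let $v\in\gamma(s,t)$ maximize $m=d(v,R)$, and suppose $m\geq1$. Let $a$ be a
vertex of $\gamma(s,v)$ with $d(a,v)=2m$. If there is none, let $a=s$; then
$d(a,v)<2m$. Let $a'\in R$ be closest to $a$. In both cases, a shortest path from
$a$ to $a'$ has at most $m$ edges and keeps distance at least $m$ from $v$. Define
$b\in\gamma(v,t)$ and $b'\in R$ in the same way. Then $d(a',b')\leq6m$. The walk
from $a$ to $a'$, along $R$ to $b'$, and on to $b$ has at most $8m$ edges and keeps
distance at least $m$ from $v\in\gamma(a,b)$. Thus,
$m\leq\lceil\log 8m\rceil$, which gives $m\leq6$.
\end{proof}

\section{The Routing Scheme}\label{sec:scheme}

Consider a sheet with $n$ vertices. We number them $0,\dots,n-1$ along the
boundary and refer to a vertex by its number. Let $r=0$ be the \emph{root}, and
let $|v|=d(r,v)$ be the \emph{level} of $v$. Let $T$ be a breadth-first search
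tree of the visibility graph with root $r$. For $0\leq j\leq|v|$, we write $v_j$
for the ancestor of $v$ on level $j$.

The idea is that a packet from $s$ climbs $T$ until it is close to an ancestor of
the target $t$, changes to that ancestor, and descends. The right level for the
change turns out to be
\[
g(s,t)=\min\{|v| : v\in\gamma(s,t)\}.
\]
We have $g(s,t)\leq\min\{|s|,|t|\}$, and Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:ultra}
g(a,c)\geq\min\{g(a,b),g(b,c)\}-1 .
\end{equation}

\begin{lemma}\label{lem:product}
For all $s,t$, we have $-12\leq d(s,t)-\bigl(|s|+|t|-2g(s,t)\bigr)\leq29$.
\end{lemma}

\begin{proof}
Let $v\in\gamma(s,t)$ have level $g(s,t)$. By Lemma~\ref{lem:close},
$|s|+|t|\leq2|v|+d(s,v)+d(v,t)\leq2g(s,t)+d(s,t)+12$.

By Lemma~\ref{lem:thin}, every vertex of $\gamma(s,t)$ is within distance $1$ of
$\gamma(r,s)$ or of $\gamma(r,t)$. The former holds for $s$ and the latter for $t$.
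So there are equal or consecutive vertices $x,y\in\gamma(s,t)$ such that the
former holds for $x$ and the latter for $y$. Lemma~\ref{lem:close} gives
$|x|+d(x,s)\leq|s|+14$ and $|y|+d(y,t)\leq|t|+14$. Hence,
$d(s,t)\leq d(s,x)+1+d(y,t)\leq|s|+|t|-2g(s,t)+29$.
\end{proof}

By Lemma~\ref{lem:product} and (\ref{eq:ultra}), the Gromov product
$(s|t)=(|s|+|t|-d(s,t))/2$ satisfies $(a|c)\geq\min\{(a|b),(b|c)\}-22$. As the
root is arbitrary, the visibility graph of every simple polygon is
$22$-hyperbolic.

\begin{lemma}\label{lem:bridge}
Let $j=g(s,t)$. Then $g(s_j,t)\geq j-7$ and $d(s_j,t_j)\leq45$.
\end{lemma}

\begin{proof}
The path in $T$ from $s_j$ to $s$ is a shortest path, so $g(s_j,s)\geq j-6$ by
Lemma~\ref{lem:close}. Similarly, $g(t,t_j)\geq j-6$. Now (\ref{eq:ultra}) gives
$g(s_j,t)\geq j-7$ and then $g(s_j,t_j)\geq j-8$. By Lemma~\ref{lem:product},
$d(s_j,t_j)\leq16+29$.
\end{proof}

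The \emph{bridge} $\beta(s,t)$ consists of the number $j=g(s,t)$ and the
identifiers along a shortest path from $s_j$ to $t_j$. It needs $O(\log n)$ bits.
There are too many bridges to store them all. The next lemma allows us to select
a few. For a vertex $u$ and an integer $j$, let
\[
U_j(u)=\{t : g(u,t)\geq j\}\subseteq\{0,\dots,n-1\}.
\]
A \emph{run} of a set of integers is a maximal interval contained in it.

\begin{lemma}\label{lem:two}
At most two runs of $U_{j-9}(u)$ meet $U_j(u)$.
\end{lemma}

\begin{proof}
If $j\leq9$, then $U_{j-9}(u)$ contains all vertices. So let $j>9$, and suppose
that there are $x_1<y_1<x_2<y_2<x_3$ with $x_1,x_2,x_3\in U_j(u)$ and
$y_1,y_2\notin U_{j-9}(u)$. Let $v$ be the last vertex of $\gamma(r,x_2)$ with
level at most $j-2$. Since $|x_2|\geq j$, we have $v\neq x_2$ and
$|v|=g(v,x_2)=j-2$. Assume $v\in[r,x_2]$. The case $v\in[x_2,r]$ is symmetric,
with $x_3,y_2$ in place of $x_1,y_1$.

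By (\ref{eq:ultra}), $g(x_1,x_2)\geq j-1$, so $v\notin\gamma(x_1,x_2)$. By
Observation~\ref{obs:arc}, $v\notin[x_1,x_2]$. Thus, $v\in[r,y_1]$, and the same
observation gives $v\in\gamma(r,y_1)$.

For each $w\in\gamma(v,y_1)$, we have $v\in\gamma(r,w)$. By Lemma~\ref{lem:close},
$v$ is within distance $6$ of a shortest path from $r$ to $w$, so $|w|\geq|v|-6$.
This shows $g(v,y_1)\geq j-8$. Now (\ref{eq:ultra}) gives
$g(u,v)\geq\min\{g(u,x_2),g(x_2,v)\}-1\geq j-3$, and then $g(u,y_1)\geq j-9$. This
contradicts the choice of $y_1$.
\end{proof}

For a nonempty interval $J\subseteq\{0,\dots,n-1\}$, let
$i\leq\lceil\log n\rceil$ be maximal such that $J$ contains a multiple of $2^i$.
This multiple is unique, and we call it $\hub(J)$. If $t\in J$, then $\hub(J)$
belongs to the set
\[
Z(t)=\bigl\{\,2^i\lfloor t/2^i\rfloor,\ 2^i(\lfloor t/2^i\rfloor+1) :
0\leq i\leq\lceil\log n\rceil\,\bigr\}\cap\{0,\dots,n-1\},
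\]
which has $O(\log n)$ elements.

We can now describe the scheme. Let $\tau(v)$ be the tree routing label of $v$ in
$T$. The \emph{label} of $t$ contains the number $t$, the label $\tau(t)$, and the
pair $(z,\beta(z,t))$ for each $z\in Z(t)$. The \emph{table} of $u$ contains $|u|$,
the parent of $u$, and the tree routing table of $u$. In addition, for each run
$J$ of $U_{|u|-16}(u)$ that meets $U_{|u|-7}(u)$, it has an entry with the
endpoints of $J$, the vertex $z=\hub(J)$, the label $\tau(z)$, and the bridge
$\beta(u,z)$.

A packet from $s$ to $t$ travels in five phases.
\begin{enumerate}
\item Starting at $s$, climb $T$ to the first vertex $u$ that has an entry with
$t\in J$. Copy this entry to the header, and let $z=\hub(J)$.
\item Climb on to level $i=g(u,z)$, and follow $\beta(u,z)$ to $z_i$.
\item Move up or down the path from $r$ to $z$ in $T$ until the level is
$i'=g(z,t)$. Downward steps use $\tau(z)$.
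\item Follow $\beta(z,t)$ to $t_{i'}$.
\item Descend to $t$, using $\tau(t)$.
\end{enumerate}
Since $z\in Z(t)$, the label of $t$ provides $i'$ and $\beta(z,t)$.

\section{Analysis}

We bound the space and the number of hops. We also show how the source can
estimate its distance to the target, which we need for domains with holes. All
statements in this section hold for sheets.

\subsection{The Routing Table}\label{sec:size}

By Lemma~\ref{lem:two}, a table has at most two entries, each of $O(\log^2 n)$
bits. The header holds one entry, the current phase, and a position on a bridge.
A label holds one tree routing label and $O(\log n)$ bridges. Thus, all three have
$O(\log^2 n)$ bits.

\subsection{The Number of Hops}

\begin{lemma}\label{lem:hops}
A packet from $s$ reaches $t$ within $d(s,t)+136$ hops.
\end{lemma}

\begin{proof}
Let $j=g(s,t)$. By Lemma~\ref{lem:bridge}, $t\in U_{j-7}(s_j)$. Hence, the first
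phase ends at $s_j$ or earlier, and $|u|\geq j$. Both $z$ and $t$ lie in
$U_{|u|-16}(u)$. Thus, $i\geq j-16$ and, by (\ref{eq:ultra}), $i'\geq j-17$. The
number of hops is at most
\[
(|s|-i)+45+|i-i'|+45+(|t|-i')=|s|+|t|-2\min\{i,i'\}+90\leq|s|+|t|-2j+124 .
\]
The claim follows from Lemma~\ref{lem:product}.
\end{proof}

\subsection{The Distance Estimate}

\begin{lemma}\label{lem:estimate}
With $O(\log^3 n)$ additional bits per table and $O(\log^2 n)$ additional bits per
label, the table of $s$ and the label of $t$ determine a number $D$ with
$d(s,t)\leq D\leq d(s,t)+63$.
\end{lemma}

\begin{proof}
The label of $t$ stores $|t|$, and $g(z,t)$ for all $z\in Z(t)$. A \emph{block} is
an interval of the form $\{a2^i,\dots,(a+1)2^i-1\}$. The vertices other than $s$
are covered by the $O(\log n)$ maximal blocks that avoid $s$ and contain a vertex.
For each such block $I$, the table of $s$ stores a vertex $s'\in I$ that maximizes
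$g(s,s')$, and the values $g(s,z)$ for all $z\in Z(s')$. It also stores the number $s$.

For $t\neq s$, take the block $I$ that contains $t$, and compute
\[
\hat g=\max_{z\in Z(s')\cap Z(t)}\min\{g(s,z),g(z,t)\}.
\]
Let $j=g(s,t)$. By (\ref{eq:ultra}), $\hat g\leq j+1$. The vertices $s,s',t$ lie in
$U_j(s)$, so by Lemma~\ref{lem:two}, two of them lie in the same run $J$ of
$U_{j-9}(s)$. If these are $s'$ and $t$, let $z=\hub(J)$. Otherwise, $J$ contains $s$
and a vertex of $I=\{a2^i,\dots,(a+1)2^i-1\}$, so it contains some
$z\in\{a2^i,(a+1)2^i\}$. In both cases, $z\in J\cap Z(s')\cap Z(t)$. Hence,
$g(s,z)\geq j-9$ and $g(z,t)\geq j-10$, so $\hat g\geq j-10$. By
Lemma~\ref{lem:product}, we can take $D=|s|+|t|-2\hat g+31$.
\end{proof}

\subsection{The Preprocessing Time}\label{sec:time}

Each geodesic in a sheet can be found in linear time with the funnel
algorithm~\cite{HershbergerSn94}. This gives the visibility graph and all values
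of $g$ in $O(n^3)$ time. A breadth-first search from every vertex gives all
bridges within the same bound, and the labels and tables can be read off.

Sections~\ref{sec:size} and~\ref{sec:time}, together with Lemma~\ref{lem:hops},
prove our first theorem.

\begingroup
\def\thetheorem{\ref{thm:simple}}
\begin{theorem}
For every simple polygon $P$ with $n$ vertices, we can construct in polynomial
time a routing scheme for $\VG(P)$ with labels, tables and headers of
$O(\log^2 n)$ bits that delivers a packet from $s$ to $t$ within $d(s,t)+136$
hops.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\section{Domains with Holes}

Let $P$ have $h\geq1$ holes. We select $O(h)$ vertices as \emph{landmarks}. If some
nearly shortest path from $s$ to $t$ visits a landmark, we use standard methods.
Otherwise, we route in a sheet. The main point is that every vertex needs tables
for only two sheets.

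\subsection{The Landmarks}

We use the corridor decomposition of Kapoor, Maheshwari and
Mitchell~\cite{KapoorMaMi97}. Triangulate $P$ without new vertices. The dual graph
is connected, has maximum degree $3$, and has $h$ independent cycles. If we
repeatedly delete nodes of degree $1$, then $2h-2$ nodes of degree $3$ remain. Their
triangles are the \emph{junctions}. If $h=1$, we make one triangle of the remaining
cycle a junction. Removing the junctions splits the original dual graph into
$O(h)$ trees. The corresponding sheets are the \emph{corridors}. A corridor is
attached to junctions along at most two edges, its \emph{doors}.

The set $S$ of landmarks contains all corners of junctions. It also contains two
vertices from each corridor with two doors. The boundary of such a corridor
consists, in order, of an arc $A=[a,a']$, the door $a'b$, an arc $B=[b,b']$, and the
door $b'a$. We take the last vertex of $\gamma(b',a')$ that lies in $B$, and the last
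vertex of $\gamma(a',b')$ that lies in $A$. Thus, $|S|=O(h)$. A vertex outside $S$ is
incident to no junction, so it belongs to exactly one corridor.

Let $\tilde P$ be the universal cover of $P$, with the lifted
triangulation~\cite{HershbergerSn94}. Its dual graph is an infinite tree, and each
finite subtree gives a sheet. The visibility graphs of these sheets are induced
subgraphs of one graph $\tilde G$, whose distance we call $\tilde d$. Every walk in
$\tilde G$ projects to a walk in $\VG(P)$, and every walk in $\VG(P)$ lifts to
$\tilde G$. Lemmas~\ref{lem:thin} and~\ref{lem:close} hold in $\tilde G$: apply them in
a sheet that contains the given vertices and paths. We use the words junction,
corridor and landmark for the lifts as well.

\begin{lemma}\label{lem:three}
Let $x,y,z$ be vertices of $\tilde P$ that are not landmarks and that lie in three
different corridors. Then some landmark has distance at most $1$ from
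$\gamma(x,y)\cup\gamma(y,z)\cup\gamma(x,z)$.
\end{lemma}

\begin{proof}
The junctions and corridors of $\tilde P$ form a tree in which the corridors have
degree at most $2$. The median of our three corridors in this tree is therefore a
junction or one of the three. We work in a sheet that contains all three
corridors. In each case, we choose a landmark $m$ such that $m,x,y,z$ appear in this
order on the boundary, and we let $v$ be the vertex after $m$ on $\gamma(m,y)$. If
$v\in[x,y]$ or $v\in[y,z]$, then $v\in\gamma(x,y)\cup\gamma(y,z)$ by
Observation~\ref{obs:arc}, and we are done. So assume that $v\notin[x,z]$.

First, let the median be a junction. After renaming, its corners $m,p,q$ and our
vertices appear in the order $m,x,p,y,q,z$. If $v\in[m,x]$, then
Observation~\ref{obs:arc} gives $v\in\gamma(m,p)=\{m,p\}$, which is impossible. The
case $v\in[z,m]$ is symmetric.

Second, let the median be the corridor of $y$, with arcs $A$ and $B$ as above. By
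symmetry, assume that $y\in A$, that $x$ lies behind the door $b'a$, and that $z$
lies behind $a'b$. Let $m$ be the last vertex of $\gamma(b',a')$ in $B$. The order on the
boundary is $m,b',x,a,y,a',z,b$, where $m$ may equal $b$ or $b'$. Since $v$ lies in the
corridor and not in $[x,z]$, we have $v\in B$. If $v\in[b,m]$, then
Observation~\ref{obs:arc} gives $v\in\gamma(m,a')$, contrary to the choice of $m$.
Thus, $v\in[m,b']$. In particular $m\neq b'$, and Observation~\ref{obs:arc} gives
$v\in\gamma(m,b')$. Hence, $\theta_m(b')=\theta_m(v)=\theta_m(y)$. As
$m\in\gamma(b',a')$, we get
\[
\theta_m(z)-\theta_m(y)\geq\theta_m(a')-\theta_m(b')\geq\pi ,
\]
so $m\in\gamma(y,z)$.
\end{proof}

\subsection{Routing away from the Landmarks}

For a vertex $v$ of $\tilde P$ that is not a landmark, let $C(v)$ be its corridor. For
$i\in\{2,3\}$, let $W_i(v)$ be the set of vertices $x$ such that $\gamma(v,x)$ has
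distance more than $i$ from all landmarks. If $W_i(v)$ is nonempty, it contains $v$
and is connected in $\tilde G$. In this case, let $Q_i(v)$ be the union of the corridors
that meet $W_i(v)$ and of all junctions and corridors between them.

\begin{lemma}\label{lem:sheets}
The set $W_i(v)$ meets at most two corridors, and $Q_i(v)$ is a sheet with $O(n^2)$
vertices. If $v\in W_3(t)$, then $Q_3(t)$ equals $C(v)$ or $Q_2(v)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin}, a geodesic between two vertices of $W_i(v)$ has distance
more than $1$ from all landmarks. So Lemma~\ref{lem:three} gives the first claim. If
$W_i(v)$ meets two corridors, then an edge of $\tilde G$ joins them. This edge passes
through all junctions and corridors in between. Its projection is a segment, which
crosses each diagonal of $P$ at most once. Thus, $Q_i(v)$ consists of $O(n)$ junctions
and corridors.

If $v\in W_3(t)$, then $W_3(t)\subseteq W_2(v)$ by Lemma~\ref{lem:thin}. If $W_3(t)$
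meets only one corridor, it is $C(v)$. If it meets two, these are also the two
corridors that meet $W_2(v)$.
\end{proof}

Two sheets have the same \emph{type} if a covering transformation maps one to the
other. This transformation is unique: the covering transformations form a free
group that acts freely on the triangles, so only the identity preserves a finite
sheet. The sheets $C(v)$, $Q_2(v)$ and $Q_3(v)$ have $O(n)$ types. For one sheet of each
type, we build the scheme of Section~\ref{sec:scheme}, including
Lemma~\ref{lem:estimate}, and we copy it to the other sheets of this type. The
identifier of a vertex in a sheet includes the identifier of its projection.

For a vertex $v\notin S$ of $P$, take any lift $\tilde v$. The table of $v$ contains the
tables of $\tilde v$ in $C(\tilde v)$ and $Q_2(\tilde v)$, and the label of $v$ contains the
label of $\tilde v$ in $Q_3(\tilde v)$, as far as these sheets are defined. Each item is
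marked with the type of its sheet. None of this depends on the lift. If the two
sheets in the table differ, they have different types, since only one of them is
a single corridor.

In \emph{local mode}, the current vertex uses the table whose type matches the
label of the target $t$, and it forwards the packet to the projection of the next
vertex. If the source $s$ has such a table, let $\Dl$ be the estimate from
Lemma~\ref{lem:estimate}. Otherwise, let $\Dl=\infty$. Since walks project, we always
have $\Dl\geq d(s,t)$. Let
\[
d_S(s,t)=\min_{m\in S}\bigl(d(s,m)+d(m,t)\bigr).
\]

\begin{lemma}\label{lem:local}
If $d_S(s,t)>d(s,t)+154$, then $\Dl\leq d(s,t)+63$, and local mode delivers the
packet within $d(s,t)+136$ hops.
\end{lemma}

\begin{proof}
Lift a shortest path from $s$ to $t$ to a path $R$ from $\tilde s$ to $\tilde t$. We claim
that every vertex $v$ on a walk from $\tilde s$ to $\tilde t$ with at most $d(s,t)+136$
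edges lies in $W_3(\tilde t)$. If not, there is a landmark $m$ within distance $3$ of
$\gamma(v,\tilde t)$, and Lemma~\ref{lem:close} gives
\[
d_S(s,t)\leq\tilde d(\tilde s,m)+\tilde d(m,\tilde t)
\leq\tilde d(\tilde s,v)+\tilde d(v,\tilde t)+12+6\leq d(s,t)+154 .
\]

By the claim, $R$ lies in $Q=Q_3(\tilde t)$, so $\tilde s$ and $\tilde t$ have distance
$d(s,t)$ in $Q$. By Lemma~\ref{lem:hops}, the scheme for $Q$ routes from $\tilde s$ to
$\tilde t$ within $d(s,t)+136$ hops. By the claim and Lemma~\ref{lem:sheets}, for every
vertex $v$ on this route, the projection of $v$ stores the table of $v$ in $Q$. Hence,
local mode follows the projection of this route. The bound on $\Dl$ is
Lemma~\ref{lem:estimate}.
\end{proof}

\subsection{Routing through the Landmarks}

The next lemma is the construction of Thorup and
Zwick~\cite{ThorupZw01,ThorupZw05}, started from $S$ instead of the whole vertex set.

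\begin{lemma}\label{lem:global}
There is a scheme in which $s$ computes a number $\Dg\leq\alpha\,d_S(s,t)$ from the
label of $t$, and routes to $t$ within $\Dg$ hops. We can achieve $\alpha=4k-1$ with
labels of $O(k\log^2 n)$ bits and tables of $O(kh^{1/k}\log^2 n)$ bits, and $\alpha=1$
with labels of $O(h\log^2 n)$ bits and tables of $O(h\log n)$ bits. The headers have
$O(\log n)$ bits.
\end{lemma}

\begin{proof}
We use shortest path trees rooted at landmarks. Tree routing tables and labels are
stored together with the root $w$ and the distance to $w$. The source selects a tree,
writes its root into the header, and sets $\Dg=d(s,w)+d(w,t)$. For $\alpha=1$, we
take a spanning tree for every landmark and select the best one.

For $\alpha=4k-1$, let $S=S_0\supseteq S_1\supseteq\dots\supseteq S_k=\emptyset$, where
for $0<i<k$ the set $S_i$ keeps each element of $S_{i-1}$ independently with probability
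$|S|^{-1/k}$. The \emph{cluster} of $w\in S_i\setminus S_{i+1}$ is
$\{v:d(v,w)<d(v,S_{i+1})\}$. It contains all shortest paths from its vertices to $w$, so
a shortest path tree spans it. With high probability, for all $v$ and $i$, only
$O(h^{1/k}\log n)$ elements of $S_i$ are closer to $v$ than $S_{i+1}$ is. We repeat the
sampling until this holds. Each vertex stores its tables for all clusters that
contain it.

For each nonempty $S_i$, let $w_i\in S_i$ be closest to $t$, with ties broken in favor
of a vertex that survives longest. Then $t$ lies in the cluster of $w_i$, and the label
of $t$ contains its label in this tree. The source selects the first $w_i$ whose cluster
contains $s$. If the cluster of $w_i$ does not contain $s$, then
$d(s,S_{i+1})\leq d(s,w_i)$, so $S_{i+1}\neq\emptyset$ and
$d(t,S_{i+1})\leq d(t,S_i)+2d(s,t)$. Thus, some $i\leq k-1$ is selected, and
\[
\Dg\leq d(s,t)+2d(t,S_i)\leq(4k-3)\,d(s,t)+2d(t,S)\leq(4k-1)\,d_S(s,t). \qedhere
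\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
The source uses local mode if $\Dg>\alpha(\Dl+154)$, and Lemma~\ref{lem:global}
otherwise. In the first case, $d_S(s,t)>\Dl+154\geq d(s,t)+154$, so
Lemma~\ref{lem:local} applies. In the second case, the packet needs at most
$\Dg\leq\alpha\min\{d_S(s,t),\Dl+154\}$ hops. By Lemma~\ref{lem:local}, this is at most
$\alpha(d(s,t)+217)$.

The sheets have $O(n^2)$ vertices, so local mode adds $O(\log^3 n)$ bits to a table and
$O(\log^2 n)$ bits to a label or header. To find $Q_i(v)$, it suffices to test the
vertices of $C(v)$ and their neighbors for membership in $W_i(v)$. The distance to the
nearest landmark is the same in $\tilde G$ and in $\VG(P)$, so this takes polynomial time.
\end{proof}

\section{Lower Bounds}

In both constructions, we reach general position by a small perturbation at the
end. Such a perturbation creates no new visible pair. It also preserves every
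visibility edge that is a boundary edge or that touches the boundary only at its
endpoints.

\subsection{Shortest Paths in Simple Polygons}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We encode a matrix $X\in\{0,1\}^{m\times m}$ in a simple polygon with $O(m^2)$ vertices.
Start with the rectangle $[0,m+1]\times[0,10m]$. For $1\leq i,j\leq m$, place circles of
radius $1/5$ that touch it from the outside at $p_i=(i,0)$ and at $q_j=(j,10m)$. Let
$s_i,s_i'$ be the leftmost and rightmost points of the circle at $p_i$, and let $c_j,c_j'$
be those of the circle at $q_j$. The line $p_iq_j$ meets these two circles again in points
$a_{ij}$ and $b_{ij}$, respectively. For a small $\eps>0$, put
\[
p_i^\pm=p_i\pm(\eps,0),\qquad q_j^\pm=q_j\pm(\eps^2,0),\qquad t_j=c_j-(1/5,0).
\]
We attach $2m$ disjoint \emph{caves} to the rectangle. Lower cave $i$ is the convex hull
of $p_i^\pm$, $s_i$, $s_i'$ and all $a_{ij}$ with $X_{ij}=1$. Upper cave $j$ is the union of
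the trapezoid $q_j^-q_j^+c_j'c_j$ and the convex hull of $t_j,c_j',b_{1j},\dots,b_{mj}$. The
points $b_{ij}$ lie within $12^\circ$ of the top of their circle, so they are all vertices
of this hull.

For small $\eps$, we have the following. Through the openings of their caves,
$s_i,s_i',c_j,c_j'$ see only a piece of a vertical side of the rectangle, and no vertex.
The vertex $t_j$ sees only $c_j,c_j',b_{1j},\dots,b_{mj}$. Outside its cave, $a_{ij}$ sees only
points within $O(\eps)$ of the line $p_iq_j$, so it sees no vertex there other than $q_j^\pm$
and $b_{ij}$. Outside its cave, $b_{ij}$ sees only points within $O(\eps^2)$ of this line. So it
sees $a_{ij}$, if present, and no other vertex there.

Thus, the neighbors of $s_i$ lie in lower cave $i$, and every vertex within distance $2$
of $t_j$ lies in upper cave $j$ or has the form $a_{i'j}$. If $X_{ij}=1$, then
$d(s_i,t_j)=3$, and the first hop must go to $a_{ij}$. If $X_{ij}=0$, then
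$s_i,p_i^+,q_j^+,b_{ij},t_j$ is a shortest path. In this case, the first hop must go to
$p_i^-$ or $p_i^+$, because the other neighbors of $s_i$ see only vertices of lower cave $i$
and of upper caves $j'\neq j$.

Hence, the tables of all $s_i$, the labels of all $t_j$, and the identifiers of all $p_i^\pm$
determine $X$. This gives $4m(M+1)\geq m^2$.
\end{proof}

\subsection{Constant Stretch in Domains with Holes}

First, we show that a polygonal domain can imitate an arbitrary graph for a bounded
number of hops. We speak of the \emph{nodes} of this graph and the \emph{vertices} of
the domain.

\begin{lemma}\label{lem:simulate}
Let $H$ be a graph with $N$ nodes and maximum degree at most $\Delta$, and let
$K,\Delta\geq1$. There is a triangle with $O(K\Delta N)$ triangular holes in which each hole
vertex belongs to a node of $H$, and each node $x$ has a \emph{terminal} vertex $v_x$ and a
set $L(x)$ of $O(K\Delta)$ vertices, including its own, such that:
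\begin{enumerate}
\item[(i)] if $x$ and $z$ have a common neighbor in $H$, then $d(v_x,v_z)\leq5$;
\item[(ii)] in a walk with at most $K$ hops that starts at a terminal, each hop from a vertex
of a node $x$ leads to a vertex in $L(x)$, which belongs to $x$ or to a neighbor of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place the nodes in the plane, no three on a line. From each node, draw a ray toward each
neighbor. Add three more rays, whose lines contain no other node, so that consecutive
rays form angles less than $\pi$ and no two rays of the node are collinear. The lines
through the rays are the \emph{axes}. Take disjoint disks around the nodes, so small that an
axis meets only the disks of the nodes on it.

On each ray, choose $K$ \emph{sites} inside the disk, with \emph{ranks} $1,\dots,K$ in order of
distance from the node. The nodes are sites of rank $0$, and the corners of a large
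enclosing triangle are sites of rank $K+1$. By choosing the sites one at a time, we ensure
that three sites are collinear only if they lie on a common axis. For $1\leq i\leq K$,
join the sites of rank $i$ around each node in angular order. This gives $K$ nested polygons
around the node, its \emph{walls}.

Let $w_i=\eps^{K+1-i}$. Shorten each wall edge of rank $i$ by $w_i$ at both ends. The resulting
segments are the \emph{obstacles}. A \emph{tip} is an endpoint of an obstacle or a site of rank
$0$ or $K+1$. Each tip $p$ comes from a site $\bar p$ and inherits its rank and its node.

Let $p,p'$ be tips with ranks $i\leq i'$ and $i<K$, such that the segment $pp'$ properly crosses
no obstacle. We claim that, for small $\eps$, we have $i'\leq i+1$, and that $\bar p,\bar p'$ belong
to the same node or lie on the axis of an edge of $H$. This is clear if $\bar p=\bar p'$.

Suppose that no site lies strictly between $\bar p$ and $\bar p'$. Then $\bar p\bar p'$ properly
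crosses no wall edge, as the crossing would persist for small $\eps$. So it is a wall edge, or
its relative interior misses all walls. Since $i<K$, the claim follows.

Otherwise, $\bar p$ and $\bar p'$ lie on an axis, and we only need to exclude $i'\geq i+2$. In that
case, a site of rank $i+1$ lies strictly between them. The tip $p'$ has Euclidean distance
$\Theta(w_{i'})$ from the axis, and $p$ has distance $o(w_{i'})$. The two wall edges at the site
of rank $i+1$ leave the axis on opposite sides, so $pp'$ crosses one of them at distance
$\Theta(w_{i'})$ from this site. As $w_{i+1}=o(w_{i'})$ and $w_{i'}=o(1)$, this is a proper crossing
with an obstacle. The claim is proved.

Now replace each obstacle by a very thin triangle with all corners near its endpoints, and
each node $x$ by a tiny triangle, one of whose corners is $v_x$. Proper crossings persist. Let
$L(x)$ consist of all vertices whose site lies on an axis through $x$. By the claim, each of the
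first $K$ hops from a terminal starts at rank less than $K$, and (ii) follows. For an edge $xy$ of
$H$, the segment $xy$ misses all obstacles. Hence, some corner of the tiny triangle at $x$ sees
some corner of the one at $y$. This gives (i).
\end{proof}

The lower bound for general graphs~\cite{PelegUp89} does not carry over directly, because the
many vertices of a node together have enough memory to store all its edges. We use sampling
instead, as Katz and Trevisan~\cite{KatzTr00} did for locally decodable codes.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $K=\lfloor5\sigma\rfloor$, let $\Delta$ be large in terms of $K$, and let $N=4(5\Delta)^{2K+2}$.
We build a graph $H$ on three sets $X,Y,Z$ of $N$ nodes each. In the first stage, each node of $Y$
picks $\Delta$ neighbors in $X$, one at a time. In the second stage, each node of $Z$ picks $\Delta$
neighbors in $Y$. A node may be picked if it has been picked fewer than $4\Delta$ times and its
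current distance from the picking node exceeds $2K+1$. The degrees stay at most $5\Delta$, so each
condition excludes at most $N/4$ nodes. The result has no cycle of length at most $2K+2$. Fix the
first stage. There are at least $(N/2)^{N\Delta}$ sequences of picks for the second stage. We show
that a routing scheme yields a short description of each of them.

Apply Lemma~\ref{lem:simulate} to $H$. Let $x,y,z$ be a path in $H$ with $x\in X$ and $z\in Z$. The
packet from $v_x$ to $v_z$ makes at most $K$ hops, so it traces a walk in $H$ with at most $K$ edges.
This walk visits $y$, since there are no short cycles. Let $A(x,y,z)$ be the set of at most $K$ nodes
that it visits before it first reaches $y$. For fixed $y$ and $z$, these $\Delta$ sets are pairwise
disjoint, as otherwise $y$ would lie on a cycle of length at most $2K$.

Choose a set $R$ by taking each node independently with probability $p=\Delta^{-1/(2K)}$. For a fixed
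edge $yz$, the $\Delta$ events $A(x,y,z)\subseteq R$ are independent, and each has probability at least
$\Delta^{-1/2}$. By Chernoff's bound, fewer than $\sqrt\Delta/2$ of them occur with probability at most
$e^{-\sqrt\Delta/8}$. There are $N\Delta=\Delta^{O(K)}$ edges $yz$. By the union bound and Markov's
inequality, we can fix $R$ with $|R|\leq6pN$ such that at least $\sqrt\Delta/2$ events occur for every
edge $yz$.

The description lists, for each $x\in R$, the identifier of $v_x$, and the identifier, table and node of
every vertex in $L(x)$. Identifiers are distinct, so $\log N=O(M)$, and this takes $O(pNK\Delta M)$ bits.
The description also lists the label of $v_z$ for every $z\in Z$.

Fix $z\in Z$. For each $x\in R\cap X$, we can now simulate the packet from $v_x$ to $v_z$ until it has made
$K$ hops or has entered $z$ or a node outside $R$. We let $x$ vote once for each node that the packet enters.
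There are at most $KN$ votes, and every neighbor of $z$ gets at least $\sqrt\Delta/2$ of them. At most
$2KN/\sqrt\Delta\leq N/8$ nodes get this many votes. Thus, at most $(N/8)^{N\Delta}$ sequences of picks share
one description. Comparing with $(N/2)^{N\Delta}$, we obtain
\[
2N\Delta\leq O(pNK\Delta M)+O(NM).
\]
Hence, $M=\Omega(\Delta^{1/(2K)}/K)$. The domains have $O(K\Delta N)=\Delta^{O(K)}$ holes, so for large $h$ we
can take $\Delta=h^{\Omega(1/K)}$. This gives $M\geq h^{\Omega(1/K^2)}$.
\end{proof}

\section{Conclusion}

Under the hop distance, simple polygons admit routing with polylogarithmic memory and constant
additive error, and some error is unavoidable. In domains with holes, constant stretch costs a
polynomial in the number of holes, whose exponent can be made arbitrarily small.

Some quantitative questions remain. The smallest additive error that polylogarithmic memory
allows in simple polygons lies between $1$ and $136$, and we do not know its value. For stretch
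$\sigma$ with holes, our exponents $O(1/\sigma)$ and $\Omega(1/\sigma^2)$ do not match. We also do not
know whether constant additive error is possible without headers, or with near-linear
preprocessing time.

\end{document}
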